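\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{bm}

\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bI}{\boldsymbol{I}}

\begin{document}

\title{An elementary proof of the persistence time formula for SIS infections in heterogeneous populations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a susceptible-infectious-susceptible (SIS) infection in a population whose members differ in either infectivity or susceptibility, Clancy found the rate at which the mean time from quasi-stationarity to extinction grows exponentially with population size.
We give a short, self-contained proof of his formula.
Applying the generator of the process to one explicit product function traps the mean persistence time between two one-dimensional integrals, from which the growth rate can be read off.
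The resulting bounds hold for every population size, with constants that do not depend upon the number of groups or the amount of heterogeneity.
The same calculation also leads to the pre-factor.
\vspace*{4mm}

{\bf Keywords: Stochastic epidemic models; quasi-stationary distribution; time to extinction; duality}
\end{abstract}

\section{Introduction}
An infection that has become established in a finite population will eventually die out, but may take a very long time to do so.
For a population of size~$N$, the mean time~$\tau$ from quasi-stationarity to extinction typically satisfies
\begin{equation}
\lim_{N \to \infty} \frac{\ln \tau}{N} = A \label{rough}
\end{equation}
for some constant $A>0$, known as the action.
There are few models for which $A$ is known explicitly.
For the homogeneous susceptible-infectious-susceptible (SIS) model with basic reproduction number $R_0>1$, Andersson and Djehiche~\cite{AD98} obtained a precise estimate of the extinction time, in which $A = \ln R_0 - 1 + 1/R_0$.
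Ball, Britton and Neal~\cite{BBN16} treated general infectious period distributions.

Clancy~\cite{C18a} evaluated $A$ for a population of $k$ groups that differ in infectivity alone, or in susceptibility alone.
His derivation supposes that the quasi-stationary distribution has a certain exponential form (the WKB ansatz), passes to a Hamilton-Jacobi equation, and identifies $A$ with an increment of its solution.
By taking the expansion one order further he later obtained the pre-factor~\cite{C18b}.
The method is extended to other processes in~\cite{C24}, where its semi-rigorous status is pointed out.
Ball and Clancy~\cite{BC23} took a different route for a class of multitype birth-death processes that includes the case of heterogeneous susceptibility.
They restart the process whenever it dies out, and find the stationary distribution of the restarted process explicitly.
To reach~(\ref{rough}) along this route, one must estimate a $k$-fold sum, and then relate the extinction time from a single infective to that from the endemic state.

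We shall prove the main result of~\cite{C18a}, theorem~1 there and below, without any of these steps.
We need no information about the shape of the quasi-stationary distribution, no $k$-dimensional asymptotics, and no comparison between initial states.
The reason is that, when heterogeneity is in infectivity, the generator acts on a certain family of product functions $F_z$ as a multiple of $\partial/\partial z$.
Integrating over~$z$ gives an exact expression for~$\tau$, and after one elementary inequality the unknown distribution cancels.
The only result that the proof takes from the literature is the existence and uniqueness of the quasi-stationary distribution of a finite Markov chain.

Two ingredients come from~\cite{C18a}.
Our functions $F_z$ are suggested by the curve $\theta_i = -\ln(1+\lambda_i z)$ along which Clancy factorises the Hamiltonian; what we add is that this factorisation has an exact counterpart at finite~$N$, and that this counterpart is enough to bound~$\tau$ on both sides.
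We also follow Clancy in passing between the two kinds of heterogeneity by the classical duality of the contact process~\cite{HL75,H76,WS13}, and we include the few lines needed to verify it.

The paper is arranged as follows.
Section~2 specifies the model, and section~3 recalls the equation that characterises~$\tau$.
Theorem~1 is stated and proved in section~4.
The next two sections give by-products of the proof, concerning the effect of heterogeneity (theorem~2) and the pre-factor (theorem~3).
In section~7 we comment on the scope of the method.

\section{The heterogeneous SIS model}
A closed population of $N$ individuals consists of $k$ groups, of sizes $N_i = N f_i$.
Members of group~$i$ have infectivity $\lambda_i$ and susceptibility $\mu_i$.
All of $f_i, \lambda_i, \mu_i$ are positive, and they are normalised so that
\[
\sum_{i=1}^k f_i = \sum_{i=1}^k f_i \lambda_i = \sum_{i=1}^k f_i \mu_i = 1 .
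\]
The numbers of infectives $\bI(t) = (I_1(t), \ldots, I_k(t))$ form a continuous-time Markov chain with the rates shown in table~\ref{rates}, where $\beta, \gamma > 0$.
The basic reproduction number is $R_0 = (\beta/\gamma) \sum_i f_i \lambda_i \mu_i$, which reduces to $\beta/\gamma$ if either $\bmu = {\bf 1}$ or $\blambda = {\bf 1}$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lll} \hline
Event & Transition & Rate \\ \hline
Infection in group $j$ & $I_j \to I_j + 1$ & $\frac{\beta}{N} \mu_j (N_j - I_j) \sum_{i=1}^k \lambda_i I_i$ \\
Recovery in group $j$ & $I_j \to I_j - 1$ & $\gamma I_j$ \\ \hline
\end{tabular}
\caption{Transitions of the SIS model with $k$ groups.} \label{rates}
\end{table}

It is convenient to record which individuals are infected, and not only how many.
Label the individuals $1,2,\ldots,N$, and write $\lambda(u), \mu(u)$ for the infectivity and susceptibility of individual~$u$.
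The set $S$ of infectives evolves as a Markov chain with generator
\begin{equation}
L\phi(S) = \gamma \sum_{u \in S} \bigl( \phi(S \setminus \{u\}) - \phi(S) \bigr)
+ \frac{\beta}{N} \sum_{u \in S} \sum_{v \notin S} \lambda(u) \mu(v) \bigl( \phi(S \cup \{v\}) - \phi(S) \bigr) , \label{generator}
\end{equation}
and counting the members of $S$ in each group gives back $\bI(t)$.

\section{Persistence time from quasi-stationarity}
Consider a finite Markov chain consisting of an absorbing state and one transient communicating class~$C$, and let $Q_C$ be its rate matrix restricted to~$C$.
By Perron-Frobenius theory~\cite{DS67}, exactly one probability vector $\bq$ on $C$ is a left eigenvector of~$Q_C$.
This is the quasi-stationary distribution.
Its entries are positive, and $\bq Q_C = -(1/\tau) \bq$, where $\tau$ is the mean time to absorption starting from~$\bq$.

For the chain~(\ref{generator}), $C$ consists of the non-empty sets.
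Denoting by $X$ a random set with distribution~$\bq$, the eigenvector equation says that
\begin{equation}
E[\phi(X)] = - \tau \, E[L\phi(X)] \quad \mbox{whenever } \phi(\emptyset) = 0 . \label{QSD}
\end{equation}
On functions of the group counts, $L$ acts as the generator of $\bI(t)$.
Hence~(\ref{QSD}) shows that the distribution of the group counts of $X$ satisfies the eigenvector equation for $\bI(t)$, with the same eigenvalue.
The two descriptions of the model therefore have the same value of~$\tau$.

\section{The persistence time formula and its proof}
Suppose that $\beta > \gamma$.
For a positive vector $\ba$ with $\sum_i f_i a_i = 1$, define
\[
\psi_{\ba}(z) = \sum_{i=1}^k f_i \ln (1 + a_i z) - \frac{\gamma}{\beta} z \quad \mbox{for } z \ge 0 .
\]
The derivative $\psi_{\ba}'$ decreases strictly from $1 - \gamma/\beta > 0$ towards $-\gamma/\beta$.
Thus $\psi_{\ba}$ attains its maximum, which is positive, at the unique positive solution $D = D(\ba)$ of
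\begin{equation}
\frac{\beta}{\gamma} \sum_{i=1}^k \frac{f_i a_i}{1 + a_i D} = 1 . \label{D_equation}
\end{equation}
In the notation of~\cite{C18a} this solution is $D({\bf 1}, \ba)$.
Since $a_i/(1+a_i D) < 1/D$, we have $D < \beta/\gamma$.

\medskip\noindent
{\bf Theorem 1.}
Let $\tau$ be the mean time from quasi-stationarity to extinction for the model of section~2, with $R_0 > 1$.
Suppose that either
\begin{enumerate}
\item[(i)] only infectivity is heterogeneous ($\bmu = {\bf 1}$), in which case put $\ba = \blambda$; or
\item[(ii)] only susceptibility is heterogeneous ($\blambda = {\bf 1}$), in which case put $\ba = \bmu$.
\end{enumerate}
Then
\begin{equation}
\lim_{N \to \infty} \frac{\ln \tau}{N} = A, \quad \mbox{where } A = \sum_{i=1}^k f_i \ln \bigl( 1 + a_i D(\ba) \bigr) - \frac{\gamma}{\beta} D(\ba) . \label{action}
\end{equation}
More precisely, for every $N$,
\begin{equation}
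\frac{{\rm e}^{NA-1}}{\beta (2 + N R_0)} \le \tau \le \frac{N (1+R_0)}{\gamma} \, {\rm e}^{NA} . \label{bounds}
\end{equation}

\noindent
{\em Proof.}
It suffices to prove~(\ref{bounds}).
Write $\psi = \psi_{\ba}$ and $D = D(\ba)$, so that $A = \psi(D) = \max \psi$.

\medskip\noindent
(i) Let $\Lambda(S) = \sum_{u \in S} \lambda(u) \le N$ be the total infectivity of the set~$S$, and for $z \ge 0$ define
\[
F_z(S) = {\rm e}^{-N \gamma z/\beta} \prod_{v \notin S} \bigl( 1 + \lambda(v) z \bigr) .
\]
Each $u \in S$ recovers at rate $\gamma$, and this multiplies $F_z$ by $1 + \lambda(u) z$.
Each $v \notin S$ is infected at rate $\beta \Lambda(S)/N$, and this divides $F_z$ by $1 + \lambda(v) z$.
Therefore
\begin{equation}
L F_z(S) = z \Lambda(S) \left( \gamma - \frac{\beta}{N} \sum_{v \notin S} \frac{\lambda(v)}{1 + \lambda(v) z} \right) F_z(S)
= - \frac{\beta}{N} \, z \Lambda(S) \frac{\partial F_z(S)}{\partial z} . \label{key}
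\end{equation}
Taking $\phi = F_z(\emptyset) - F_z$ in~(\ref{QSD}) now gives, for $z>0$,
\begin{equation}
\frac{E[F_z(\emptyset) - F_z(X)]}{z} = - \frac{\beta \tau}{N} \, \frac{d}{dz} E[\Lambda(X) F_z(X)] , \label{derivative}
\end{equation}
the expectations being finite sums.
Integrate over $0 < z < \infty$.
Since $F_0 = 1$, $F_z \to 0$ as $z \to \infty$, and $F_z(\emptyset) = {\rm e}^{N \psi(z)}$, we obtain
\begin{equation}
\frac{\beta \tau}{N} E[\Lambda(X)] = \int_0^\infty {\rm e}^{N \psi(z)} \, \frac{E[1 - G_z(X)]}{z} \, dz , \label{exact}
\end{equation}
where $G_z(S) = F_z(S)/F_z(\emptyset) = \prod_{u \in S} (1 + \lambda(u) z)^{-1}$.

From $1 - z\Lambda \le {\rm e}^{-z \Lambda} \le G_z \le (1 + z \Lambda)^{-1}$ and $\Lambda \le N$ we have
\[
\frac{\Lambda}{1 + Nz} \le \frac{1 - G_z}{z} \le \Lambda .
\]
On substituting into~(\ref{exact}) the positive factor $E[\Lambda(X)]$ cancels, leaving
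\begin{equation}
\frac{N}{\beta} \int_0^\infty \frac{{\rm e}^{N \psi(z)}}{1 + Nz} \, dz \le \tau \le \frac{N}{\beta} \int_0^\infty {\rm e}^{N \psi(z)} \, dz . \label{sandwich}
\end{equation}

For the lower bound in~(\ref{bounds}), keep only the range $D \le z \le D + 1/N$.
Here $N \psi(z) \ge NA - 1$, because $\psi' > -1$, and $1 + Nz \le 2 + N R_0$, because $D < R_0$.
For the upper bound, concavity of the logarithm gives $\psi(z) \le \ln(1+z) - z/R_0$, and so
\[
\int_0^\infty {\rm e}^{N \psi(z)} \, dz \le {\rm e}^{(N-1)A} \int_0^\infty (1+z) {\rm e}^{-z/R_0} \, dz \le R_0 (1 + R_0) \, {\rm e}^{NA} .
\]

\medskip\noindent
(ii) We show that interchanging $\blambda$ and $\bmu$ does not alter~$\tau$.
Let $\hat L, \hat X, \hat \tau$ refer to the interchanged model, with $\hat X$ independent of~$X$.
Put $K(S,T) = 1$ if the sets $S,T$ intersect, and $K(S,T) = 0$ otherwise.
By~(\ref{generator}), applying $L$ to $K$ in the variable~$S$, or $\hat L$ to $K$ in the variable~$T$, gives the same function, namely
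\[
\begin{cases}
\frac{\beta}{N} \sum_{u \in S} \sum_{v \in T} \lambda(u) \mu(v) & \mbox{if } S \cap T = \emptyset , \\
- \gamma & \mbox{if } |S \cap T| = 1 , \\
0 & \mbox{if } |S \cap T| \ge 2 .
\end{cases}
\]
Evaluate this function at $(X, \hat X)$ and take expectations.
Since $K$ vanishes when either argument is empty, (\ref{QSD}) applies in each variable, and gives
\[
E[K(X, \hat X)] / \tau = E[K(X, \hat X)] / \hat \tau .
\]
With positive probability both $X$ and $\hat X$ are the whole population, so $E[K(X,\hat X)] > 0$.
Hence $\tau = \hat \tau$, and part~(ii) follows from part~(i).
\hfill$\square$

\medskip
The factors multiplying ${\rm e}^{NA}$ in~(\ref{bounds}) involve only $N$, $\beta$ and~$\gamma$.
Thus $\ln \tau = NA + O(\ln N)$ uniformly over all group structures, even if every individual forms a group of its own.
Further, $A$ is the maximum of $\psi$ over $[0,R_0]$, and so for fixed $k$ is continuous in the parameters.
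The limit~(\ref{action}) therefore remains valid if we assume only that $N_i/N \to f_i$.

\section{The effect of heterogeneity}
Writing the action as a maximum makes the comparison result of~\cite{C18a} (theorem~2 there, in whose proof the function $\psi$ already appears) immediate.
We state it in terms of convex ordering, which is implied by the majorization hypothesis used in~\cite{C18a}; see proposition~14.A.3 of~\cite{MOA11}.

\medskip\noindent
{\bf Theorem 2.}
Consider two populations as in theorem~1, distinguished by superscripts, with the same values of $\beta$ and~$\gamma$.
If $\sum_i f_i^{(1)} g(a_i^{(1)}) \le \sum_i f_i^{(2)} g(a_i^{(2)})$ for every convex function $g$ on $(0,\infty)$, then $A^{(1)} \ge A^{(2)}$.

\medskip\noindent
{\em Proof.}
The choice $g(x) = -\ln(1+xz)$ gives $\psi^{(1)}(z) \ge \psi^{(2)}(z)$ for each $z \ge 0$.
Now maximise over~$z$.
\hfill$\square$

\section{Evaluating the pre-factor}
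Since equation~(\ref{exact}) is exact, it contains more than the leading-order behaviour.
The following formula was derived by the WKB method in~\cite{C18b}; see also~\cite{BC23} and example~1 of~\cite{C24}.

\medskip\noindent
{\bf Theorem 3.}
Under the conditions of theorem~1, as $N \to \infty$ with $f_1, \ldots, f_k$ and the other parameters fixed,
\[
\tau \sim \frac{1}{(\beta - \gamma) D} \sqrt{\frac{2\pi}{N \sigma^2}} \; {\rm e}^{NA} ,
\quad \mbox{where } D = D(\ba) \mbox{ and } \sigma^2 = \sum_{i=1}^k \frac{f_i a_i^2}{(1 + a_i D)^2} .
\]

\noindent
{\em Proof.}
By the proof of theorem~1(ii) we may suppose that $\bmu = {\bf 1}$.
We estimate the two sides of~(\ref{exact}) in turn.

The left side of~(\ref{derivative}) is non-negative, so $E[\Lambda(X) F_z(X)] \le E[\Lambda(X)] \le N$.
As $\Lambda(X) \ge \lambda_{\min} = \min_i \lambda_i$, it follows that
\begin{equation}
E[G_z(X)] \le (N/\lambda_{\min}) \, {\rm e}^{-N \psi(z)} . \label{tail}
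\end{equation}
Now $G_z$ decreases in $z$ and $\psi(D/2) > 0$, so $E[G_z(X)] \to 0$ uniformly for $z \ge D/2$.
The range $z < D/2$ contributes at most $ND {\rm e}^{N \psi(D/2)}$ to the integral in~(\ref{exact}), which is negligible because $\psi(D/2) < A$.
Since $\psi''(D) = -\sigma^2$, Laplace's method gives
\[
\frac{\beta \tau}{N} E[\Lambda(X)] \sim \int_{D/2}^\infty {\rm e}^{N \psi(z)} \frac{dz}{z} \sim \frac{1}{D} \sqrt{\frac{2\pi}{N \sigma^2}} \; {\rm e}^{NA} .
\]

Put $y = \Lambda/N$, $Y = y(X)$ and $\eta = 1 - \gamma/\beta$.
It remains to show that $E[Y] \to \eta$.
From~(\ref{generator}) we have $Ly = \beta y (\eta - y)$.
The jumps of $y$ have size $O(1/N)$ and total rate $O(N)$, so the function $\phi = (y - \eta)^2 - \eta^2$ satisfies $L\phi = -2\beta y (y-\eta)^2 + O(1/N)$, uniformly in~$S$.
Since $\phi(\emptyset) = 0$, $|\phi| \le 1$ and $\tau \to \infty$, equation~(\ref{QSD}) implies that $E[Y (Y-\eta)^2] \to 0$.
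Next, let $\epsilon = A/(2D)$.
Because $G_D(X) \ge {\rm e}^{-NDY}$, Markov's inequality and~(\ref{tail}) give $P(Y \le \epsilon) \le (N/\lambda_{\min}) {\rm e}^{-NA/2}$.
Hence
\[
E[(Y-\eta)^2] \le P(Y \le \epsilon) + \epsilon^{-1} E[Y (Y-\eta)^2] \to 0 ,
\]
which completes the proof.
\hfill$\square$

\section{Discussion and limitations}
The proof of theorem~1 rests upon identity~(\ref{key}).
It works because the recovery term and the infection term in $LF_z$ carry the same factor~$\Lambda$.
A related phenomenon is known in queueing theory.
When $\bmu = {\bf 1}$, dividing the rates out of each non-empty set $S$ by $\Lambda(S)$ turns the epidemic into the busy period of a single-server queue with a finite number of sources, common arrival rates and individual service rates.
For queues of this kind, Kameda~\cite{K82} showed that the utilisation of the server has a closed form that does not depend upon how service is shared.

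The gain in simplicity is specific to the model of theorem~1, and the methods of~\cite{C18b,BC23,C24} apply to processes that ours does not address.
In particular, identity~(\ref{key}) uses the exponential distribution of infectious periods, and we have not re-proved the extension of part~(ii) to Erlang distributions given in~\cite{C18a}.
Finally, if infectivity and susceptibility both vary, the sum in~(\ref{key}) acquires weights $\mu(v)$, and $LF_z$ is no longer given by the derivative of $F_z$ in this way.
That case lies outside theorem~1; perturbative results for it may be found in~\cite{KHA22}.

\end{document}
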